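\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\N{\mathbf{N}}
\def\M{\mathbf{M}}
\def\SS{\mathbf{S}}
\def\bp{\mathbf{p}}
\def\one{\mathbf{1}}
\def\dd{\mathrm{d}}
\def\ve{\varepsilon}
\def\Vol{\mathrm{Vol}}
\def\osc{\mathrm{osc}}
\def\var{\mathrm{var}}

\title{The Hausdorff and packing measures of stable carpets and gaskets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stable carpets and gaskets, indexed by $\alpha\in(1,2)$, are the scaling limits of random planar maps with large faces. For every $\alpha$, we show that the volume measure of this space is a constant times the Hausdorff measure with gauge $r^{2\alpha}\log\log(1/r)$. It can therefore be recovered from the distance alone. It is also a constant times the packing measure with gauge $r^{2\alpha}(\log\log(1/r))^{1-2\alpha}$, and we compute this second constant.
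\end{abstract}

\section{Introduction}

Random planar maps whose face degrees have a heavy tail lie outside the universality class of the Brownian sphere. Le Gall and Miermont \cite{LGM} showed that distances in such a map with $n$ vertices are of order $n^{1/(2\alpha)}$, where $\alpha\in(1,2)$ is the index of the tail, and that all subsequential scaling limits have Hausdorff dimension $2\alpha$. Curien, Miermont and Riera \cite{CMR} then proved that the limit is unique and constructed it explicitly. This compact metric space $\mathcal S_\alpha$ is called the $\alpha$-stable carpet when $\alpha\geq3/2$, in which case it is homeomorphic to the Sierpi\'nski carpet, and the $\alpha$-stable gasket when $\alpha<3/2$. It is a quotient of $[0,1]$, built from a stable excursion whose jumps carry Brownian bridges. The image of Lebesgue measure under the quotient map is the volume measure $\Vol$, which is the limit of the uniform measures on vertices. The construction gives no indication that $\Vol$ can be read off the distance.

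For the Brownian sphere, Le Gall \cite{LG} proved that the volume measure is a multiple of the Hausdorff measure with gauge $r^4\log\log(1/r)$. Metz-Donnadieu \cite{MD} obtained an analogous result for the boundary of the Brownian disk, and Gwynne and Sung \cite{GS} recovered the area measure of Liouville quantum gravity as a Minkowski content. For $\mathcal S_\alpha$, the papers \cite{LGM,CMR} give the dimension and estimates for the volume of balls, but to our knowledge no exact gauge has been found. The case of trees suggests that there might be none. The Brownian tree has an exact Hausdorff gauge \cite{DLG}, whereas Duquesne \cite{Duq} proved that no regularly varying gauge is exact for a stable tree of index $\alpha<2$. This tree is coded by the same excursion as $\mathcal S_\alpha$. We show that an exact gauge exists for $\mathcal S_\alpha$ nonetheless.

We write $m^h$ for the Hausdorff measure with gauge $h$, $p^g$ for the radius-based packing measure with gauge $g$, and $B(x,r)$ for the closed ball of radius $r$ centered at $x$. For $0<r<e^{-e}$, we set
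$$h(r)=r^{2\alpha}\log\log(1/r),\qquad g(r)=r^{2\alpha}\big(\log\log(1/r)\big)^{1-2\alpha}.$$

\begin{theorem}\label{main-H}
Let $\alpha\in(1,2)$. There is a constant $\kappa\in(0,\infty)$, depending only on $\alpha$, such that a.s. the identity $m^h(A)=\kappa\,\Vol(A)$ holds for all Borel subsets $A$ of $\mathcal S_\alpha$.
\end{theorem}

In particular, $\Vol$ is a function of the metric space $\mathcal S_\alpha$. We do not know the value of $\kappa$. For the packing measure we can say more.

\begin{theorem}\label{main-P}
Let $\alpha\in(1,2)$ and
$$\kappa'=\frac{\alpha^{2\alpha}}{2^{\alpha}\,(2\alpha-1)^{2\alpha-1}}.$$
Almost surely, $p^g(A)=\kappa'\,\Vol(A)$ for all Borel subsets $A$ of $\mathcal S_\alpha$, and
$$\liminf_{r\downarrow0}\frac{\Vol(B(x,r))}{g(r)}=\frac1{\kappa'}\qquad\text{for $\Vol$-almost every }x.$$
\end{theorem}

The value of $\kappa'$ refers to the normalization fixed in Section \ref{sec:prelim}. Exact packing measures were previously known for L\'evy trees \cite{Duq2}.

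The plan of the proof of Theorem \ref{main-H} is taken from \cite{LG}. The key idea of that paper is to bound the $p$-th moment of the rescaled volume of a ball by $C^pp!$, at the one point from which distances are explicit, namely the point of minimal label. Re-rooting carries the bound to almost every point and gives a lower bound for $m^h$. Independence between scales gives an upper bound, and a zero-one law shows that the density of $m^h$ is constant.

In \cite{LG}, the moments are computed as sums over binary trees carrying nine-dimensional Bessel processes. We obtain them in another way, which exploits the jumps. Suppose that the labels stay above some level, and spend a time $V$ within distance $\ve$ of it. At any $p$ of these times, we may graft a loop whose labels cross the level by an amount of order $\ve$. The grafted pieces can be recognized afterwards. Hence the $p$-th moment of $V$, divided by $p!$, is controlled by the measure of an event, and these events are disjoint as $p$ varies (Lemma \ref{key}). This operation is a reverse form of the pruning at nodes of L\'evy trees, for which see \cite{AD}.

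We also avoid any decomposition at the minimum. The remaining bounds come from two kinds of rare loops. Long loops with nearly constant labels give efficient coverings, and loops on which the labels climb very fast give efficient packings. The cost of the latter matches a sharp estimate for the variation of labels (Lemma \ref{variation}), and this yields the value of $\kappa'$.

Section \ref{sec:prelim} recalls the construction of $\mathcal S_\alpha$ and introduces the grafting operation. The moment bound and the lower bound for $m^h$ are proved in Section \ref{sec:volume}, and the upper bound in Section \ref{sec:upper}. Sections \ref{sec:zero-one} and \ref{sec:packing} contain the proofs of Theorems \ref{main-H} and \ref{main-P} respectively.

\section{Preliminaries}\label{sec:prelim}

We fix $\alpha\in(1,2)$ throughout. The letters $c,C$ denote positive constants whose values may change from line to line, and $|J|$ is the length of an interval $J$. We refer to \cite{Ber} for the facts about L\'evy processes used below.

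\subsection{Marked paths and their labels}\label{sec:paths}

Under $\P$, let $X$ be the stable L\'evy process with no negative jumps such that $\E[e^{-\lambda X_t}]=e^{t\lambda^\alpha}$ for $\lambda\geq0$. Its L\'evy measure $\pi$ is a multiple of $\ell^{-1-\alpha}\dd\ell$. We set
$$\Delta_u=X_u-X_{u-},\quad I_{s,t}=\inf_{[s,t]}X,\quad I_t=I_{0,t},\quad T_y=\inf\{t:X_t<-y\}.$$
Then $T$ is a subordinator and $\E[e^{-\lambda T_y}]=\exp(-y\lambda^{1/\alpha})$.

Let $Q_\ell$ be the law of the standard Brownian bridge of duration $\ell$ from $0$ to $0$. Given $X$, we attach to every jump time $u$ an independent bridge $\xi_u$ with law $Q_{\Delta_u}$. The triples $(u,\Delta_u,\xi_u)$ then form a Poisson measure with intensity $\dd u\,\pi(\dd\ell)\,Q_\ell(\dd\xi)$. We denote the resulting marked path by $\omega$.

A jump is viewed as a loop of length $\Delta_u$, which is traversed while $X$ returns to the level $X_{u-}$. The position on this loop at time $t$ is
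$$y_u(t)=\min(\Delta_u,X_u-I_{u,t})\quad\text{if }t\geq u,\qquad y_u(t)=0\quad\text{if }t<u.$$
A jump time $u\leq t$ is an \emph{ancestor} of $t$ if $y_u(t)<\Delta_u$. As $u$ ranges over the ancestors of $t$, the intervals $(X_{u-},I_{u,t})$ are disjoint subsets of $[I_t,X_t]$, with lengths $\Delta_u-y_u(t)$. Hence the series
\begin{equation}\label{labels}
Z_t=\sum_u\xi_u(y_u(t))
\end{equation}
converges in $L^2$ conditionally on $X$. The \emph{label process} $Z$ has a continuous modification \cite[Section 4]{LGM}, which we always use. (The direction in which the bridges are read has no effect on the law.)

The marked excursions of $X$ above its infimum, indexed by the value of $-I$, form a Poisson measure with intensity $\dd y\,\N(\dd\omega)$. Their intervals fill $\R_+$ up to a Lebesgue null set. The duration of an excursion is denoted by $\sigma$, so that $\N(1-e^{-\lambda\sigma})=\lambda^{1/\alpha}$. An excursion has its own label process, defined by \eqref{labels}, which vanishes at times $0$ and $\sigma$. Since $Z$ is continuous under $\P$, we have $\N(\sup|Z|>1)<\infty$.

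For fixed $t\geq0$, the shifted marked path $\omega^{(t)}$ has law $\P$ and is independent of the past. We use the superscript $(t)$ for quantities computed from it. If $[a,b]\subset[t,\infty)$ is the interval of one of its excursions, the labels of this excursion are the increments $Z_s-Z_a$, $s\in[a,b]$. This follows from \eqref{labels} at rational times, and then by continuity.

For $\rho>0$, let $\Theta_\rho$ be the scaling that multiplies time by $\rho^{2\alpha}$, the values of $X$ by $\rho^2$ and the labels by $\rho$. It preserves $\P$ and maps $\N$ to $\rho^2\N$. The conditional laws $\N(\cdot\mid\sigma=s)$ are images under scaling of the law $\N^{(1)}$ of the normalized excursion.

Under $\N^{(1)}$, and thus also under $\N$, the process $Z$ attains its minimum $Z_*$ at a unique time $t_*$, see \cite{CMR}. In particular $Z_*<0$. By scaling, there is a constant $c_0\in(0,\infty)$ such that
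\begin{equation}\label{min-law}
\N(Z_*\leq-x)=c_0\,x^{-2},\qquad x>0.
\end{equation}

\subsection{Bushes}\label{sec:bushes}

If $u$ is a jump time, set $u^+=\inf\{t>u:X_t=X_{u-}\}$. We call the piece of the marked path over $[u,u^+]$ the \emph{bush} of $u$.

Let $\M_\ell$ be the law of the bush made of a jump of size $\ell$, marked by a bridge $\xi$ with law $Q_\ell$, and followed by an independent path with law $\P$ stopped at $T_\ell$. The duration of this bush is $T_\ell$, and its labels are $\xi(-I_t)+Z_t$, $0\leq t\leq T_\ell$. So it consists of a loop of length $\ell$, labeled by $\xi$, on which excursions are grafted according to a Poisson measure with intensity $\dd y\,\N$. We set $\M=\int\pi(\dd\ell)\,\M_\ell$. For any measurable set $\mathcal A$ of bushes,
\begin{equation}\label{scaling-M}
\M(\Theta_\rho\mathcal A)=\rho^{-2\alpha}\,\M(\mathcal A).
\end{equation}

By \eqref{labels}, the labels of $\omega$ over $[u,u^+]$ are those of the bush of $u$, shifted by $Z_u$. In particular, $Z_u+\xi_u(y)$ is a value of $Z$ for every $y\in[0,\Delta_u]$.

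Given a marked path $\omega$, a time $t$ and a bush $\varpi$, let $\omega\oplus_t\varpi$ be the path that follows $\omega$ up to time $t$, then follows $\varpi$, and then resumes $\omega$. On the inserted piece, the labels are those of $\varpi$ shifted by $Z_t$. All other labels are unchanged.

\begin{lemma}\label{insertion}
For every nonnegative measurable function $F$,
$$\E\Big[\sum_{u:\Delta_u>0}F(\omega,u)\Big]=\E\Big[\int_0^\infty\dd t\int\M(\dd\varpi)\,F(\omega\oplus_t\varpi,t)\Big].$$
\end{lemma}

\begin{proof}
By the Mecke formula, the left-hand side is the integral against $\dd t\,\pi(\dd\ell)\,Q_\ell(\dd\xi)$ of the expectation of $F$ for a path made of three independent pieces. These are a path with law $\P$ up to time $t$, the marked jump $(\ell,\xi)$, and a second path with law $\P$. Cut the second path at its time $T_\ell$. The part before $T_\ell$ completes the bush. By the strong Markov property, the part after $T_\ell$ is an independent path with law $\P$, and its concatenation with the first piece has law $\P$.
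\end{proof}

\subsection{The stable carpets and gaskets}\label{sec:space}

We now argue under $\N$ or $\N^{(1)}$. Let $\sim$ be the reflexive and symmetric relation on $[0,\sigma]$ such that, for $s<t$,
$$s\sim t\quad\text{if and only if}\quad X_{s-}=X_t=I_{s,t},$$
with $X_{0-}=0$. The quotient by this relation is the stable looptree of \cite{CK}, and $s\sim t$ implies $Z_s=Z_t$, see \cite{CMR}. Note that $u\sim u^+$ for every jump time $u$.

For $s\leq t$, set
$$\check Z(s,t)=\check Z(t,s)=\max\Big(\min_{[s,t]}Z,\ \min_{[0,s]\cup[t,\sigma]}Z\Big).$$
A \emph{chain} from $s$ to $t$ is a sequence $s=s_1,t_1,s_2,t_2,\ldots,s_p,t_p=t$ such that $t_i\sim s_{i+1}$ for $1\leq i<p$. Its cost is $\sum_i(Z_{s_i}+Z_{t_i}-2\check Z(s_i,t_i))$. Let $D(s,t)$ be the infimum of the costs of all chains from $s$ to $t$. This is a pseudo-distance on $[0,\sigma]$, and for $s\leq t$,
\begin{equation}\label{D-bounds}
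|Z_s-Z_t|\leq D(s,t)\leq Z_s+Z_t-2\min_{[s,t]}Z.
\end{equation}

\begin{definition}
We let $\SS=[0,\sigma]/\{D=0\}$, equipped with the distance induced by $D$. We write $\bp:[0,\sigma]\to\SS$ for the projection and $\Vol$ for the image of Lebesgue measure under $\bp$. The space $\mathcal S_\alpha$ is the space $\SS$ under $\N^{(1)}$.
\end{definition}

The scaling $\Theta_\rho$ multiplies $D$ by $\rho$. Since $h$ and $g$ are regularly varying with index $2\alpha$, it multiplies each of $\Vol$, $m^h$ and $p^g$ by $\rho^{2\alpha}$. It is therefore equivalent to prove our theorems under $\N^{(1)}$, under $\N$, or for all excursions of a path with law $\P$. We shall pass freely from one setting to another.

Set $x_*=\bp(t_*)$. By \eqref{D-bounds}, $D(t_*,t)=Z_t-Z_*$ for every $t$, and thus
\begin{equation}\label{ball}
\Vol(B(x_*,r))=\mathcal V_r:=\int_0^\sigma\one_{\{Z_t-Z_*\leq r\}}\,\dd t.
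\end{equation}
The next statement is the only deep property of $\mathcal S_\alpha$ that we need. It is the limiting form of the fact that the distinguished vertex of a pointed map is uniformly distributed.

\begin{proposition}[\cite{CMR}]\label{reroot}
Under $\N^{(1)}$, the pointed measure metric space $(\SS,D,\Vol,x_*)$ has the same law as $(\SS,D,\Vol,\bp(U))$, where $U$ is an independent uniform variable on $[0,1]$.
\end{proposition}

We also use a version of the classical cactus bound. Its second assertion adapts an argument from \cite[Section 5]{LG}.

\begin{lemma}\label{cactus}
Let $a<s<b$ with $a\sim b$.
\begin{itemize}
\item[\rm(i)] If $t\notin(a,b)$, then $D(s,t)\geq Z_s-Z_a$.
\item[\rm(ii)] If $t\in(a,b)$, then $\min(D(s,t),Z_s-Z_a)$ depends only on the restrictions of $\sim$ and of $Z-Z_a$ to $[a,b]$.
\end{itemize}
\end{lemma}

\begin{proof}
First suppose that $v\in(a,b)$ and $v\sim w$ for some $w\notin(a,b)$. Recall that $X\geq X_{a-}=X_b$ on $[a,b]$. If $w\geq b$, we have $X_{v-}=I_{v,w}\leq X_b\leq X_{v-}$, so that $v\sim b$. If $w\leq a$, we have $X_v=X_{w-}\leq X_{a-}\leq X_v$, so that $v\sim a$. In both cases $Z_v=Z_a$.

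Consider now a chain from $s$ to $t$, and let $m=\min_i\check Z(s_i,t_i)$. The $i$-th step costs at least $|Z_{s_i}-Z_{t_i}|$, and also at least $Z_{s_i}-\check Z(s_i,t_i)$. So the total cost is at least $Z_s-m$. Chains with $m\leq Z_a$ thus cost at least $Z_s-Z_a$.

Assume that $m>Z_a$ and that $s_i\in(a,b)$. Then $t_i\in(a,b)$, since otherwise each of the two sets in the definition of $\check Z(s_i,t_i)$ would contain $a$ or $b$. Moreover, $\check Z(s_i,t_i)$ is the minimum of $Z$ between $s_i$ and $t_i$, because the other set contains $a$. Finally $Z_{t_i}>Z_a$, so that $s_{i+1}\in(a,b)$ by the first paragraph.

Hence the chains with $m>Z_a$ are exactly the chains that stay in $(a,b)$ and are such that $Z>Z_a$ between $s_i$ and $t_i$ for every $i$. Their costs are determined by the restriction of $Z-Z_a$ to $[a,b]$. Both assertions follow.
\end{proof}

\subsection{Hausdorff and packing measures}\label{sec:measures}

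For $A\subset\SS$, $m^h(A)$ is the limit as $\delta\downarrow0$ of the infimum of $\sum_ih(\mathrm{diam}\,U_i)$ over countable coverings of $A$ by sets of diameter less than $\delta$. By compactness, $m^h(\SS)$ can be computed from finite coverings by finite unions of balls with rational radii and centers $\bp(t)$, $t\in\mathbb Q$. So it is a measurable function of $\omega$. We use the following density estimate, see \cite[Lemma 2.1]{DLG}.

\begin{lemma}\label{density}
There is a constant $M>0$, depending only on $h$, with the following property. If $A\subset\SS$ is a Borel set and $\limsup_{r\downarrow0}\Vol(B(x,r))/h(r)\leq K$ for all $x\in A$, then $m^h(A)\geq MK^{-1}\Vol(A)$.
\end{lemma}

A $\delta$-\emph{packing} of $A$ is a finite family of disjoint balls $B(x_i,r_i)$ with $x_i\in A$ and $0<r_i\leq\delta$. The premeasure $p^g_0(A)$ is the limit as $\delta\downarrow0$ of the supremum of $\sum_ig(r_i)$ over all $\delta$-packings of $A$. It is unchanged when $A$ is replaced by its closure. The packing measure \cite{TT} is
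$$p^g(A)=\inf\Big\{\sum_kp^g_0(A_k):A\subset\bigcup_kA_k\Big\}.$$
Both $m^h$ and $p^g$ are measures on the Borel sets of $\SS$.

\section{Exponential moments for the volume of balls}\label{sec:volume}

In this section we bound $m^h$ from below. The main step is the following estimate for the volume $\mathcal V_r$ defined in \eqref{ball}. It implies that the $p$-th moment of $\mathcal V_r$ is at most $C^pp!\,r^{2\alpha p}$.

\begin{proposition}\label{exp-moment}
There is a constant $c_1>0$ such that, for all $r,z>0$,
$$\N\Big(\exp\big(c_1r^{-2\alpha}\mathcal V_r\big)\,\Big|\,Z_*\leq-z\Big)\leq7.$$
\end{proposition}

We first replace the random level $Z_*$ by a fixed level $-x$. It is essential that the bound in the next lemma is of order $\ve$.

\begin{lemma}\label{key}
There is a constant $c_2>0$ such that, for all $x,\ve>0$,
$$\N\Bigg(\one_{\{Z_*>-x\}}\bigg(\exp\Big(c_2\ve^{-2\alpha}\int_0^\sigma\one_{\{x+Z_t\leq\ve\}}\dd t\Big)-1\bigg)\Bigg)\leq\frac{c_0}{x^2}-\frac{c_0}{(x+3\ve)^2}.$$
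\end{lemma}

\begin{proof}
Let $\mathcal B$ be the set of all bushes whose first bridge $\xi$ satisfies $\min\xi\leq-\ve$, and whose labels are all greater than $-3\ve$. By \eqref{scaling-M}, $\M(\mathcal B)=c_2\ve^{-2\alpha}$, where $c_2$ does not depend on $\ve$. Taking $\ve=1$ and using \eqref{min-law}, we see that
$$0<\int\pi(\dd\ell)\,Q_\ell(-2\leq\min\xi\leq-1)\,e^{-c_0\ell}\leq c_2\leq\int\pi(\dd\ell)\,e^{-2/\ell}<\infty.$$

We now work under $\P$, on the time interval $[0,T_1]$. Say that a jump time $u<T_1$ is \emph{low} if $x+Z_u+\min\xi_u\leq0$. Say that it is \emph{primary} if it is low and does not belong to $(v,v^+]$ for any low jump time $v$. Let $\nu\leq\infty$ be the number of primary jump times. Let $\mathcal T$ be the set of all $t<T_1$ that belong to no interval $[v,v^+]$ with $v$ low, and satisfy $0<x+Z_t\leq\ve$. Write $V$ for the Lebesgue measure of $\mathcal T$, and set
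$$G=\{x+Z_t>-3\ve\text{ for all }t\leq T_1\},\qquad H=\{x+Z_t>0\text{ for all }t\leq T_1\}.$$

Suppose that $\omega\in G$, $t\in\mathcal T(\omega)$ and $\varpi\in\mathcal B$, and consider the path $\omega\oplus_t\varpi$. It belongs to $G$, and $t$ is a primary jump time for it. The other jumps of $\varpi$ lie in the bush of $t$, so they are not primary. Every jump of $\omega$ keeps its label and its ancestors, and therefore its status. Thus the insertion increases $\nu$ by one and does not change $V$.

Let $p\geq1$ and $k\geq0$ be integers. We apply Lemma \ref{insertion} to
$$F(\omega,u)=\one_{\{u\text{ is primary}\}}\,\one_{G\cap\{\nu=p\}}\,V^k,$$
and in the right-hand side we keep only $t\in\mathcal T$ and $\varpi\in\mathcal B$. This gives
$$p\;\E\big[V^k\one_{G\cap\{\nu=p\}}\big]\geq\M(\mathcal B)\;\E\big[V^{k+1}\one_{G\cap\{\nu=p-1\}}\big].$$
On $H$ there is no low jump, so that $H\subset G\cap\{\nu=0\}$. By iteration, for every $p\geq0$,
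$$\P(G\cap\{\nu=p\})\geq\frac{\M(\mathcal B)^p}{p!}\,\E[V^p\one_H].$$
Summing over $p$, we obtain
\begin{equation}\label{forest}
\E\big[\exp(c_2\ve^{-2\alpha}V)\,\one_H\big]\leq\P(G).
\end{equation}

On $H$ we have $V=\int_0^{T_1}\one_{\{x+Z_t\leq\ve\}}\dd t$, which is a sum over excursions. Let $S$ denote the left-hand side of the inequality in the lemma. By \eqref{min-law} and the exponential formula for Poisson measures, the two sides of \eqref{forest} are equal to $\exp(S-c_0x^{-2})$ and $\exp(-c_0(x+3\ve)^{-2})$ respectively. The result follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exp-moment}]
Set $c_1=2^{-2\alpha}c_2$, and $x_j=z+jr$ for $j\geq1$. The events $\{-x_j<Z_*\leq-x_j+r\}$ form a partition of $\{Z_*\leq-z\}$. On the $j$-th event, $\mathcal V_r\leq\int_0^\sigma\one_{\{x_j+Z_t\leq2r\}}\dd t$. We apply Lemma \ref{key} with $x=x_j$ and $\ve=2r$, noting that its right-hand side is at most $6c_0\ve x^{-3}$. We get
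$$\N\Big(\one_{\{Z_*\leq-z\}}\big(\exp(c_1r^{-2\alpha}\mathcal V_r)-1\big)\Big)\leq\sum_{j\geq1}\frac{12c_0r}{(z+jr)^3}\leq\frac{6c_0}{z^2}.$$
It remains to divide by $\N(Z_*\leq-z)=c_0z^{-2}$.
\end{proof}

\begin{proposition}\label{lower-H}
There is a constant $\kappa_1>0$ such that, $\N$ a.e., $m^h(A)\geq\kappa_1\Vol(A)$ for all Borel subsets $A$ of $\SS$.
\end{proposition}

\begin{proof}
For every $z>0$ and every integer $k\geq2$, Proposition \ref{exp-moment} gives
$$\N\big(\mathcal V_{2^{-k}}>2c_1^{-1}2^{-2\alpha k}\log k\,\big|\,Z_*\leq-z\big)\leq7k^{-2}.$$
We apply the Borel--Cantelli lemma and let $z\downarrow0$. Since $\mathcal V_r$ is monotone in $r$, we get
$$\limsup_{r\downarrow0}\frac{\Vol(B(x_*,r))}{h(r)}\leq2^{2\alpha+1}c_1^{-1},\qquad\N\text{ a.e.}$$
This property is invariant under scaling, so it holds $\N^{(1)}$ a.s. By Proposition \ref{reroot}, it remains true when $x_*$ is replaced by $\Vol$-almost any point. We conclude by Lemma \ref{density}.
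\end{proof}

\section{An upper bound for the Hausdorff measure}\label{sec:upper}

We turn to the reverse inequality.

\begin{proposition}\label{upper-H}
There is a constant $\kappa_2<\infty$ such that, $\N$ a.e., $m^h(A)\leq\kappa_2\Vol(A)$ for all Borel subsets $A$ of $\SS$.
\end{proposition}

We will cover $[0,\sigma]$ by intervals on which the labels move unusually little. This requires a tail bound for oscillations (Lemma \ref{variation}) and a way to find rare bushes near a given time (Lemma \ref{search}). Both lemmas are stated in a sharp form, which will be needed in Section \ref{sec:packing}.

We argue under $\P$, and we start with the quantity
$$W_t=-I_t+\sum_{u\text{ ancestor of }t}y_u(t),$$
which will dominate conditional variances of labels.

\begin{lemma}\label{W}
For every $\eta>0$, there is a constant $C_\eta$ such that, for all $\mu,t>0$,
$$\E[e^{\mu W_t}]\leq C_\eta\exp\big((1+\eta)\mu^\alpha t\big).$$
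\end{lemma}

\begin{proof}
Set $\lambda=(1+\eta)\mu^\alpha$, $\Phi=\lambda^{1/\alpha}$ and $q=\Phi-\mu>0$. For $k\geq0$, let $e_k(t)$ be the sum, over all sets of $k$ ancestors of $t$, of the products $\prod_u(e^{\mu y_u(t)}-1)$. In particular $e_0(t)=1$. We have $e^{\mu W_t}=e^{-\mu I_t}\sum_ke_k(t)$, and $e_k(t)$ only involves the excursion that straddles $t$. Put
$$\Gamma_k=\N\Big(\int_0^\sigma e^{-\lambda t}e_k(t)\,\dd t\Big),$$
so that $\Gamma_0=\Phi^{1-\alpha}$.

For $k\geq1$, we compute $\E[\int_0^\infty e^{-\lambda t}e_k(t)\,\dd t]$ in two ways. Summing over the excursions of $X$ gives $\Gamma_k/\Phi$. We may also sum over the earliest of the $k$ ancestors, and then over the excursions grafted on its loop. By the compensation formula, this gives
$$\frac1\lambda\int\pi(\dd\ell)\int_0^\ell\dd y\,e^{-\Phi y}(e^{\mu y}-1)\,\Gamma_{k-1}=\frac{\Phi^{\alpha-1}-q^{\alpha-1}}{\lambda}\,\Gamma_{k-1}.$$
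Here we used the identity $\int\pi(\dd\ell)\int_0^\ell(1-e^{-sy})\,\dd y=s^{\alpha-1}$ for $s>0$. Hence $\Gamma_k=(1-(q/\Phi)^{\alpha-1})\Gamma_{k-1}$, and $\sum_k\Gamma_k=q^{1-\alpha}$. Summing once more over excursions, we get
$$\int_0^\infty e^{-\lambda t}\,\E[e^{\mu W_t}]\,\dd t=\int_0^\infty\dd y\,e^{(\mu-\Phi)y}\,q^{1-\alpha}=q^{-\alpha}.$$
By scaling, $W_t$ has the law of $t^{1/\alpha}W_1$, so $\E[e^{\mu W_t}]$ is nondecreasing in $t$. It is therefore at most $\lambda q^{-\alpha}e^{\lambda t}$, and $\lambda q^{-\alpha}$ does not depend on $\mu$.
\end{proof}

For a compact interval $J$, we set $\osc(J)=\max_JZ-\min_JZ$ and
$$\var(J)=\frac12\sup\Big\{\sum_{i=1}^4|Z_{t_i}-Z_{t_{i-1}}|:t_0\leq\cdots\leq t_4\text{ in }J\Big\}.$$
Note that $\osc(J)\leq2\,\var(J)$. We also introduce the constants
\begin{equation}\label{Lambda}
\beta=\frac{2\alpha}{2\alpha-1},\qquad s_*=\Big(\frac{\sqrt2}{\alpha}\Big)^\beta,\qquad\Lambda=\sup_{s>0}\big(2\sqrt2\,s^{1/(2\alpha)}-s\big)=(2\alpha-1)s_*.
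\end{equation}
The constant of Theorem \ref{main-P} is $\kappa'=\Lambda^{1-2\alpha}$.

\begin{lemma}\label{variation}
For every $\lambda<\Lambda$, there is a constant $C$ such that, for every compact interval $J\subset\R_+$ and every $x>0$,
$$\P\big(\var(J)>x\,|J|^{1/(2\alpha)}\big)\leq C\exp(-\lambda x^\beta).$$
\end{lemma}

\begin{proof}
Fix $t_0\leq\cdots\leq t_4$ in $J$ and signs $\epsilon_1,\ldots,\epsilon_4\in\{-1,1\}$. Given $X$, the variable
$$Y=\sum_i\epsilon_i(Z_{t_i}-Z_{t_{i-1}})=\sum_u\sum_i\epsilon_i\Big(\xi_u(y_u(t_i))-\xi_u(y_u(t_{i-1}))\Big)$$
is centered Gaussian. We may discard the pairs $(u,i)$ such that $u\in(t_{i-1},t_i]$ and $u$ is not an ancestor of $t_i$, because their terms vanish. For a Brownian bridge, a signed sum of increments over non-overlapping intervals has variance at most the total length of these intervals. So the conditional variance of $Y$ is at most the sum of $y_u(t_i)-y_u(t_{i-1})$ over the remaining pairs.

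Fix $i$. If $u\leq t_{i-1}$, this difference vanishes unless $u$ is an ancestor of $t_{i-1}$. In that case, it is the length of the part of $(X_{u-},I_{u,t_{i-1}})$ that lies above $I_{t_{i-1},t_i}$. These jumps thus contribute at most $X_{t_{i-1}}-I_{t_{i-1},t_i}$ in total. Each ancestor $u\in(t_{i-1},t_i]$ of $t_i$ contributes $y_u(t_i)$. The conditional variance of $Y$ is therefore at most $\sum_iW^{(t_{i-1})}_{t_i-t_{i-1}}$, and the terms of this sum are independent. By Lemma \ref{W}, for $\theta>0$,
$$\E[e^{\theta Y}]\leq C_\eta^4\exp\big((1+\eta)(\theta^2/2)^\alpha|J|\big).$$
We take $\theta=\sqrt2\,(s/|J|)^{1/(2\alpha)}$ and use the Markov inequality. After summing over the signs and optimizing over $s$, we find that, for every $\lambda<\Lambda$,
\begin{equation}\label{fixed-times}
\P\Big(\frac12\sum_{i=1}^4|Z_{t_i}-Z_{t_{i-1}}|>x\,|J|^{1/(2\alpha)}\Big)\leq C\exp(-\lambda x^\beta).
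\end{equation}

Let us apply \eqref{fixed-times} to the increment over each of the $2^j$ dyadic subintervals of $J$ of generation $j$, with $x$ replaced by $(1+j)x$. Summing over $j\geq0$ and using the continuity of $Z$, we get
\begin{equation}\label{osc}
\P\big(\osc(J)>x\,|J|^{1/(2\alpha)}\big)\leq C\exp(-cx^\beta).
\end{equation}

Finally, fix $\eta\in(0,1)$ and divide $J$ into $m$ equal intervals $J_1,\ldots,J_m$. If we restrict the times $t_i$ in the definition of $\var(J)$ to the endpoints of these intervals, we lose at most $4\max_j\osc(J_j)$. By \eqref{osc}, we can fix $m$ so large that this loss exceeds $\eta x|J|^{1/(2\alpha)}$ with probability at most $C\exp(-\Lambda x^\beta)$. We apply \eqref{fixed-times}, with $(1-\eta)x$ in place of $x$, to the finitely many choices of endpoints. Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{search}
Let $L,L'>0$ and $\eta\in(0,1/2)$. For every large integer $N$, let $\mathcal A_N$ be a set of bushes whose first jump is at least $1$ and whose duration is at most $L'N$. Assume that $\M(\mathcal A_N)\geq e^{-LN}$. Given an integer $n$, set
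$$N=\lfloor(1-2\eta)L^{-1}\log n\rfloor,\qquad\rho_k=n^{-k/(2\alpha)},\qquad w_k=n^{-k-\eta}.$$
If $n$ is large enough, then for every $t\geq0$ the following holds with probability at least $1-\exp(-n^\eta/2)$. There exist $k\in\{n,\ldots,2n\}$ and a jump time $u\in(t+w_k,t+2w_k]$ whose bush belongs to $\Theta_{\rho_k}\mathcal A_N$.
\end{lemma}

\begin{proof}
Consider the first jump after time $t+w_k$ of size at least $\rho_k^2$. Let $E_k$ be the event that it occurs by time $t+2w_k$ and that its bush belongs to $\Theta_{\rho_k}\mathcal A_N$. Such jumps occur at rate $\pi_k=\pi([\rho_k^2,\infty))=Cn^k$, and $\pi_kw_k\leq1$ when $n$ is large. By the strong Markov property and \eqref{scaling-M},
$$\P(E_k)=\frac{1-e^{-\pi_kw_k}}{\pi_k}\,\M(\Theta_{\rho_k}\mathcal A_N)\geq\frac12w_kn^ke^{-LN}\geq\frac12n^{-1+\eta}.$$
The event $E_k$ depends only on the marked jumps in $(t+w_k,\,t+2w_k+L'Nn^{-k}]$. For large $n$ these intervals are disjoint, so the events $E_k$ are independent.
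\end{proof}

We note for later use that $\log\log(1/\rho_k)\sim\log n$ as $n\to\infty$, uniformly in $k\in\{n,\ldots,2n\}$.

\begin{lemma}\label{flat}
There are constants $K,\delta>0$ such that the following holds for all large $n$ and all $t\geq0$. With probability at least $1-\exp(-n^\delta)$, the time $t$ is the left endpoint of an interval $J$ such that
$$n^{-2n}\leq|J|\leq n^{1-n}\qquad\text{and}\qquad h(2\,\osc(J))\leq K|J|.$$
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the set of excursions such that $\sigma\leq1$ and $\sup|Z|\leq1$. Then $\N(\mathcal E^c)<\infty$ and $v:=\N(\sigma\one_{\mathcal E})\in(0,\infty)$. Let $\mathcal A_N$ be the set of bushes with first jump in $[N,2N]$, with labels in $[-2,2]$, and with duration in $[vN/2,3vN]$.

Take $\ell\in[N,2N]$. Under $\M_\ell$, with probability at least $e^{-CN}$, the first bridge stays in $[-1,1]$ and all grafted excursions belong to $\mathcal E$. Conditionally on this event, the duration has mean $v\ell$ and variance at most $v\ell$. It then lies in $[vN/2,3vN]$ with probability at least $1/2$, provided that $N$ is large. Since $\pi([N,2N])=cN^{-\alpha}$, there is a constant $L$ such that $\M(\mathcal A_N)\geq e^{-LN}$ for large $N$.

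We apply Lemma \ref{search} with $\eta=1/4$. By \eqref{osc}, outside an event of probability at most $Cn\exp(-cn^{\beta/(8\alpha)})$, we also have $\osc([t,t+2w_k])\leq\rho_k$ for all $k\in\{n,\ldots,2n\}$. Let $k$ and $u$ be given by Lemma \ref{search}, and set $J=[t,u^+]$. Then
$$\osc(J)\leq5\rho_k,\qquad\tfrac12vNn^{-k}\leq|J|\leq2w_k+3vNn^{-k}.$$
Since $N$ is of order $\log n$, we get $h(10\rho_k)\leq Cn^{-k}\log n\leq K|J|$. The bounds on $|J|$ hold for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper-H}]
Fix an integer $m\geq1$, and divide $[0,m]$ into grid intervals of length $n^{-2n}$. Call a grid interval \emph{bad} if the event of Lemma \ref{flat} fails at its left endpoint. The expected number of bad intervals is at most $mn^{2n}\exp(-n^\delta)$.

Since $\beta>1$, \eqref{osc} and the Borel--Cantelli lemma show that a.s., for large $n$, all grid intervals $J$ satisfy $\osc(J)\leq n\,|J|^{1/(2\alpha)}$. Then $h(2\,\osc(J))\leq Cn^{2\alpha+1}n^{-2n}$. A second application of the Borel--Cantelli lemma gives
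\begin{equation}\label{bad}
\sum_{J\text{ bad}}h(2\,\osc(J))\longrightarrow0\qquad\text{a.s. as }n\to\infty.
\end{equation}

Let $[a,b]\subset[0,m]$ be contained in an excursion interval. Each grid interval that meets $[a,b]$ and is not bad is contained in the interval that Lemma \ref{flat} attaches to its left endpoint. Among these finitely many larger intervals, choose a minimal subfamily with the same union. No point belongs to three of the chosen intervals, so their total length is at most $2(b-a+2n^{1-n})$. Together with the bad intervals, they cover $[a,b]$.

By \eqref{D-bounds}, the diameter of $\bp(J\cap[a,b])$ is at most $2\,\osc(J)$. Letting $n\to\infty$ and using \eqref{bad}, we obtain
$$m^h(\bp([a,b]))\leq2K(b-a).$$
This holds a.s. for all such $a$ and $b$. If $A\subset\SS$ is open, $\bp^{-1}(A)$ is a countable union of non-overlapping compact intervals, so that $m^h(A)\leq2K\,\Vol(A)$. The outer regularity of $\Vol$ extends the bound to Borel sets.
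\end{proof}

\section{Proof of Theorem \ref{main-H}}\label{sec:zero-one}

Say that an excursion $\omega$ is \emph{regular} if it satisfies the conclusion of Proposition \ref{upper-H}. For such an excursion, we define
$$f_\omega=\frac{\dd m^h}{\dd\Vol}\circ\bp,\qquad F(\omega)=m^h(\SS)=\int_0^\sigma f_\omega(t)\,\dd t.$$
We have to show that $f_\omega$ is almost everywhere equal to a deterministic constant. The first step is to check that it is a local quantity.

Say that a time $t$ is \emph{sheltered} if, for every $\ve>0$, there is a jump time $u$ such that $t-\ve<u<t<u^+<t+\ve$ and $Z_u<Z_t$.

\begin{lemma}\label{sheltered}
$\P$ a.s., Lebesgue almost every time is sheltered.
\end{lemma}

\begin{proof}
By Fubini's theorem, it suffices to consider a fixed $t>0$. The reversed process $(X_t-X_{(t-s)-})_{0\leq s<t}$ is a copy of $X$. It reaches new maxima immediately, and does so by jumping strictly above its previous maximum. Hence $t$ has a strictly increasing sequence of ancestors $u_n\uparrow t$. We have $y_{u_n}(t)>0$, because $X$ goes below $X_u$ immediately after any jump time $u$. Similarly, $X$ goes below $X_t$ immediately after $t$, and since $X_{u_n-}\to X_t$, it follows that $u_n^+\to t$.

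Given $X$, the variable
$$Z_t-Z_{u_n}=\sum_{u_n\leq u<t}\xi_u(y_u(t))$$
is a nondegenerate centered Gaussian. So the event that $Z_t>Z_{u_n}$ for infinitely many $n$ has conditional probability at least $1/2$. It is a tail event for the independent families $(\xi_u)_{u_n\leq u<u_{n+1}}$, and therefore has conditional probability one.
\end{proof}

\begin{lemma}\label{local}
Let $\omega$ be a regular excursion for which almost every time is sheltered. Suppose that the piece of $\omega$ over an interval $[a,b]$ is a regular excursion $\omega'$, with labels $Z_{a+\cdot}-Z_a$. Then $\int_a^bf_\omega(t)\,\dd t=F(\omega')$.
\end{lemma}

\begin{proof}
We keep $[a,b]$ as the time interval of $\omega'$, and write $D'$ and $\bp'$ for its pseudo-distance and its projection. Let $s\in(a,b)$ be sheltered. Choose a jump time $u$ such that $a<u<s<u^+<b$ and $\delta:=Z_s-Z_u>0$. We apply Lemma \ref{cactus} with the interval $(u,u^+)$, both to $\omega$ and to $\omega'$.

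First, the set $O=\{t:D(s,t)<\delta/4\}$ is contained in $(u,u^+)$ and coincides with $\{t:D'(s,t)<\delta/4\}$. Next, if $t,t'\in O$, we have $D(t,t')<\delta/2<Z_t-Z_u$ by \eqref{D-bounds}, and thus $D(t,t')=D'(t,t')$.

So $\bp(t)\mapsto\bp'(t)$ is an isometry from $\bp(O)$ onto $\bp'(O)$. It preserves $m^h$. It also preserves the volume measures, because $O$ is the full preimage of each of these two sets. Hence $f_\omega=f_{\omega'}$ almost everywhere on the open set $O$. Countably many such sets cover all sheltered times in $(a,b)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-H}]
We argue under $\P$. Let $\Psi_y$ be the sum of $F$ over all excursions completed by time $T_y$. The variable $\limsup_n\Psi_{1/n}/T_{1/n}$ is measurable with respect to the restriction of the Poisson measure of excursions to $(0,y]$, for every $y>0$. By Kolmogorov's zero-one law, it is a.s. equal to a constant $\kappa$.

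For each $t$, the shifted path $\omega^{(t)}$ has law $\P$. By Fubini's theorem, a.s. for almost every $t$, the following properties hold. The excursions of $\omega^{(t)}$ are regular, their labels are increments of $Z$, their intervals fill $[t,\infty)$ up to a null set, and
\begin{equation}\label{limsup}
\limsup_{n\to\infty}\frac{\Psi^{(t)}_{1/n}}{T^{(t)}_{1/n}}=\kappa.
\end{equation}

Let $f$ be the bounded function on $\R_+$ obtained by concatenating the functions $f_{\omega_i}$, where $\omega_i$ ranges over the excursions of $\omega$. Every excursion of $\omega^{(t)}$ is a piece of one of the $\omega_i$. For $t$ as above, Lemmas \ref{sheltered} and \ref{local} therefore give
$$\Psi^{(t)}_{1/n}=\int_t^{t+T^{(t)}_{1/n}}f(s)\,\dd s.$$
By Lebesgue's differentiation theorem, the ratio in \eqref{limsup} converges to $f(t)$ for almost every $t$. Thus $f=\kappa$ almost everywhere. Since $\Vol$ is the image of Lebesgue measure, this means that $m^h=\kappa\,\Vol$ for every excursion. Finally, $\kappa_1\leq\kappa\leq\kappa_2$ by Propositions \ref{lower-H} and \ref{upper-H}.
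\end{proof}

\section{The packing measure}\label{sec:packing}

We derive Theorem \ref{main-P} from two matching bounds. The proof of the first one follows the method used by Taylor \cite{Tay} for the exact variation of Brownian paths.

\begin{proposition}\label{upper-P}
Let $K>\kappa'$. Then, $\N$ a.e., there is a function $e(\delta)$, tending to $0$ as $\delta\downarrow0$, such that every $\delta$-packing of $\SS$ satisfies
$$\sum_ig(r_i)\leq K\,\Vol\Big(\bigcup_iB(x_i,r_i)\Big)+e(\delta).$$
Moreover, for $\Vol$-almost every $x$, we have $g(r)\leq K\,\Vol(B(x,r))$ for all small enough $r$.
\end{proposition}

\begin{proof}
We argue under $\P$. Choose $\eta\in(0,1)$ such that $(1+\eta)^{2\alpha+2}\kappa'\leq K$, and set $\ve_k=(1+\eta)^{-k}$. For $k\geq2$, the \emph{test intervals} of generation $k$ are the intervals $[j\eta\ve_k,\,j\eta\ve_k+\ve_{k-1}]$, for integers $j\geq0$. Any interval of length at most $\ve_k$ is contained in one of them. Call a test interval $J$ of generation $k$ \emph{steep} if
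$$\var(J)>z_k\,\ve_{k-1}^{1/(2\alpha)},\qquad\text{where }z_k=\big((1+\eta)\Lambda^{-1}\log k\big)^{1/\beta}.$$
By Lemma \ref{variation}, $\E[\var(J)^{2\alpha}\one_{\{J\text{ steep}\}}]\leq C\ve_kk^{-1-\eta/2}$. Hence a.s., for every $m$,
\begin{equation}\label{steep}
\sum_{J\subset[0,m]\text{ steep}}\var(J)^{2\alpha}<\infty.
\end{equation}
On the other hand, $2\alpha/\beta=2\alpha-1$ and $\kappa'=\Lambda^{1-2\alpha}$. So $g(z_k\ve_{k-1}^{1/(2\alpha)})/\ve_{k-1}$ converges to $(1+\eta)^{2\alpha-1}\kappa'$ as $k\to\infty$. We can thus fix $k_0$ such that
\begin{equation}\label{not-steep}
g\big(z_k\,\ve_{k-1}^{1/(2\alpha)}\big)\leq K\ve_{k+1}\qquad\text{for all }k\geq k_0.
\end{equation}

Fix an excursion, of duration $\sigma$, whose interval is contained in $[0,m-2]$. Consider a $\delta$-packing of the associated space, and write $x_i=\bp(t_i)$. Let $J_i$ be the connected component of $t_i$ in $\{s:D(t_i,s)\leq r_i\}$. The $J_i$ are disjoint compact intervals of positive length, and $\sum_i|J_i|$ is at most the volume of the union of the balls.

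At most $2+\sigma/\ve_{k_0}$ of the $J_i$ contain an endpoint of the excursion or have length greater than $\ve_{k_0}$. The corresponding terms contribute at most $(2+\sigma/\ve_{k_0})g(\delta)$ to $\sum_ig(r_i)$.

For any other $i$, both endpoints of $J_i$ are at $D$-distance $r_i$ from $t_i$. We apply the upper bound in \eqref{D-bounds} on each side of $t_i$, and find that $\var(J_i)\geq r_i$. Let $k\geq k_0$ be such that $\ve_{k+1}<|J_i|\leq\ve_k$, and choose a test interval $J\supset J_i$ of generation $k$. If $J$ is not steep, then $g(r_i)\leq K|J_i|$ by \eqref{not-steep}. If $J$ is steep, we use the bound $g(r_i)\leq r_i^{2\alpha}\leq\min(\delta,\var(J))^{2\alpha}$. A given test interval is chosen at most four times, since the $J_i$ are disjoint. The first assertion therefore holds with
$$e(\delta)=(2+\sigma/\ve_{k_0})\,g(\delta)+4\sum_{J\subset[0,m]\text{ steep}}\min(\delta,\var(J))^{2\alpha}.$$
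This tends to $0$ by \eqref{steep} and dominated convergence.

By \eqref{steep}, the steep intervals in $[0,m]$ have finite total length. So almost every $t$ belongs to only finitely many of them. Fix such a $t$ in the interior of the excursion, and let $J(r)$ be the component of $t$ in $\{s:D(t,s)\leq r\}$. If $|J(r)|\to0$ as $r\downarrow0$, the preceding argument gives $g(r)\leq K|J(r)|$ for small $r$. Otherwise this inequality is trivial for small $r$. This proves the second assertion.
\end{proof}

\begin{proposition}\label{lower-P}
We have $p^g_0(\SS)\geq\kappa'\,\Vol(\SS)$, $\N$ a.e.
\end{proposition}

\begin{proof}
Recall \eqref{Lambda}, and set $\ell_*=\alpha s_*^{1-1/\alpha}$. Since $s_*^{2-1/\alpha}=2/\alpha^2$, we have
$$\frac2{\ell_*}=\alpha s_*,\qquad\sup_{s>0}\big(\ell_*s^{1/\alpha}-s\big)=(\alpha-1)s_*,$$
and the sum of these two quantities is $\Lambda$.

Let $\mathcal A_N$ be the set of bushes with first jump in $[\ell_*N-1,\ell_*N]$, with duration at most $N$, and whose first bridge reaches the value $N$. Under $\M_\ell$ the last two conditions are independent, and $Q_\ell(\max\xi\geq N)=\exp(-2N^2/\ell)$. Cram\'er's theorem for the increments of $T$ gives
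$$\P(T_{\ell_*N}\leq N)=\exp\big(-(\alpha-1)s_*N+o(N)\big).$$
It follows that $\M(\mathcal A_N)\geq\exp(-\Lambda N-o(N))$.

Let $K<\kappa'$, and choose $\eta\in(0,1/2)$ and $L>\Lambda$ such that $((1-2\eta)/L)^{2\alpha-1}>K$. We apply Lemma \ref{search} under $\P$. If $k$ and $u$ are given by that lemma, the interval $J=[t,u^+]$ has length at most $(N+1)n^{-k}$ for large $n$. Moreover, there is a time $s\in(u,u^+)$ such that $Z_s-Z_u\geq N\rho_k$. As $n\to\infty$, uniformly in $k$,
$$\frac{g(N\rho_k/(1+1/N))}{(N+1)n^{-k}}\sim\Big(\frac N{\log n}\Big)^{2\alpha-1}\longrightarrow\Big(\frac{1-2\eta}L\Big)^{2\alpha-1}>K.$$
By Fubini's theorem, a.s. almost every $t$ is thus the left endpoint of arbitrarily short intervals $J$ with the following property. There are times $u<s<u^+$ in $J$, with $u$ a jump time, and a radius $r<Z_s-Z_u$, such that $g(r)\geq K|J|$.

Fix an excursion and $\ve>0$. By Vitali's covering theorem, the excursion interval contains finitely many disjoint intervals $J_i$ of this type, as short as we wish, with total length at least $\sigma-\ve$. Let $u_i,s_i,r_i$ correspond to $J_i$. By Lemma \ref{cactus}(i), the preimage of $B(\bp(s_i),r_i)$ is contained in $(u_i,u_i^+)\subset J_i$. So these balls are disjoint. Their radii are uniformly small by the continuity of $Z$, and $\sum_ig(r_i)\geq K(\sigma-\ve)$. Hence $p^g_0(\SS)\geq K\sigma$, and we let $K\uparrow\kappa'$.
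\end{proof}

\begin{proof}[Proof of Theorem \ref{main-P}]
We first show that, $\N$ a.e.,
\begin{equation}\label{closed}
p^g_0(A)=\kappa'\,\Vol(A)\qquad\text{for every closed set }A\subset\SS.
\end{equation}
Write $A^\delta$ for the closed $\delta$-neighborhood of $A$. The balls of a $\delta$-packing of $A$ are contained in $A^\delta$, so Proposition \ref{upper-P} gives $p^g_0(A)\leq\kappa'\Vol(A)$.

For the reverse inequality we adapt an argument of Feng, Hua and Wen \cite{FHW}. We may assume that $A$ is not empty. Fix $\theta\in(0,1)$ and $K>\kappa'$, and split a $\delta$-packing of $\SS$ into three parts. The terms $o(1)$ below refer to $\delta\downarrow0$ and are uniform in the packing.
\begin{itemize}
\item If $D(x_i,A)\leq\theta r_i$, then $B(x_i,r_i)$ contains a ball of radius $(1-\theta)r_i$ centered in $A$. These indices contribute at most $(1-\theta)^{-2\alpha}p^g_0(A)+o(1)$ to $\sum_ig(r_i)$.
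\item If $\theta r_i<D(x_i,A)\leq r_i$, then $B(x_i,\theta r_i)\subset A^{2\delta}\setminus A$, and the volume of this set tends to $0$. By Proposition \ref{upper-P} applied to the smaller balls, these indices contribute $o(1)$.
\item If $D(x_i,A)>r_i$, then $B(x_i,r_i)\subset\SS\setminus A$. By Proposition \ref{upper-P}, these indices contribute at most $K\,\Vol(\SS\setminus A)+o(1)$.
\end{itemize}
Together with Proposition \ref{lower-P}, this gives
$$\kappa'\,\Vol(\SS)\leq p^g_0(\SS)\leq(1-\theta)^{-2\alpha}p^g_0(A)+K\,\Vol(\SS\setminus A).$$
Letting $\theta\downarrow0$ and $K\downarrow\kappa'$, we obtain \eqref{closed}.

The sets $A_k$ in the definition of $p^g$ may be taken closed. So \eqref{closed} implies that $p^g(A)\geq\kappa'\Vol(A)$ for every Borel set $A$, with equality when $A$ is closed. Two finite Borel measures that agree on closed sets are equal, and thus $p^g=\kappa'\Vol$.

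It remains to identify the lower density. By the second assertion of Proposition \ref{upper-P}, it is at least $1/\kappa'$ almost everywhere. Conversely, fix $K<\kappa'$ and a small $\delta>0$, and let $A$ be the set of all $x$ such that $g(r)\leq K\,\Vol(B(x,r))$ for every $r\leq\delta$. This set is closed, because $x\mapsto\Vol(B(x,r))$ is upper semicontinuous. Summing over the balls of a packing, we get $p^g_0(A)\leq K\,\Vol(A)$, and \eqref{closed} forces $\Vol(A)=0$. Hence the lower density is at most $1/K$ almost everywhere. We conclude by letting $K\uparrow\kappa'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} R.~Abraham, J.-F.~Delmas, Fragmentation associated with L\'evy processes using snake. \emph{Probab. Theory Related Fields} 141 (2008), 113--154.

\bibitem{Ber} J.~Bertoin, \emph{L\'evy Processes}. Cambridge University Press, 1996.

\bibitem{CK} N.~Curien, I.~Kortchemski, Random stable looptrees. \emph{Electron. J. Probab.} 19 (2014), no.~108.

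\bibitem{CMR} N.~Curien, G.~Miermont, A.~Riera, The scaling limit of planar maps with large faces. arXiv:2501.18566.

\bibitem{Duq} T.~Duquesne, Packing and Hausdorff measures of stable trees. In \emph{L\'evy Matters I}, Lecture Notes in Math. 2001, Springer, 2010, 93--136.

\bibitem{Duq2} T.~Duquesne, The exact packing measure of L\'evy trees. \emph{Stochastic Process. Appl.} 122 (2012), 968--1002.

\bibitem{DLG} T.~Duquesne, J.-F.~Le Gall, The Hausdorff measure of stable trees. \emph{ALEA} 1 (2006), 393--415.

\bibitem{FHW} D.-J.~Feng, S.~Hua, Z.-Y.~Wen, Some relations between packing premeasure and packing measure. \emph{Bull. London Math. Soc.} 31 (1999), 665--670.

\bibitem{GS} E.~Gwynne, J.~Sung, The Minkowski content measure for the Liouville quantum gravity metric. \emph{Ann. Probab.} 52 (2024), 658--712.

\bibitem{LG} J.-F.~Le Gall, The volume measure of the Brownian sphere is a Hausdorff measure. arXiv:2105.05615.

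\bibitem{LGM} J.-F.~Le Gall, G.~Miermont, Scaling limits of random planar maps with large faces. \emph{Ann. Probab.} 39 (2011), 1--69.

\bibitem{MD} A.~Metz-Donnadieu, The Hausdorff measure of the boundary of the Brownian disk. arXiv:2411.16541.

\bibitem{Tay} S.~J.~Taylor, Exact asymptotic estimates of Brownian path variation. \emph{Duke Math. J.} 39 (1972), 219--241.

\bibitem{TT} S.~J.~Taylor, C.~Tricot, Packing measure, and its evaluation for a Brownian path. \emph{Trans. Amer. Math. Soc.} 288 (1985), 679--699.

\end{thebibliography}

\end{document}
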